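\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{noitemsep,label=(\roman*)}

\DeclareMathOperator{\Osc}{Osc}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

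\begin{document}

\begin{center}
\Large\textbf{Sharp Breakdown of Particle Systems and McKean--Vlasov\\ Dynamics Interacting through Local Times}

\vspace{1em}
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Reflected Brownian particles that are pushed towards the origin by one another's local times may cease to exist in finite time. Baker, Hambly \& Jettkant identified this breakdown time for finite systems with nonnegative interaction and for their mean-field limit. We describe the breakdown itself. For nondegenerate noise and an arbitrary reflection matrix, we construct the maximal solution, prove Gaussian bounds on its local times, and show that it dies with a \emph{minimal} set of particles at the origin. For nonnegative interaction and arbitrary, possibly degenerate, noise, we prove that the local times stay bounded up to the breakdown, which was left open. In the mean-field limit with interaction strength $\alpha>1$, the atom formed at the breakdown has mass exactly $1/\alpha$, and the expected local time obeys a three-term iterated logarithm law that does not depend on the initial condition.
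\end{abstract}

\section{Introduction}

This article concerns Brownian particles on $[0,\infty)$ whose reflection at the origin displaces the other particles. When the feedback is strong enough, the reflection cannot be sustained and the system breaks down. Baker, Hambly \& Jettkant \cite{BHJ} showed that this happens when the feedback among the particles at the origin becomes at least critical. We show that, for nondegenerate noise, the threshold is reached but not overshot, and we quantify how it is approached. We first treat finitely many particles and then the mean-field limit.

\subsection{Finite Particle System}

Let $\bN=\{1,\dots,N\}$, let $Q=(q_{ij})$ be a real $N\times N$ matrix, and let $W$ be a Brownian motion in $\R^N$ with covariance matrix $A=(a_{ij})$. The system is
\begin{equation}\label{eq:ps}
X_t=x+W_t+RL_t,\qquad R=\mathbb{I}-Q,\qquad x\in[0,\infty)^N.
\end{equation}
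Random initial conditions are covered by conditioning. We write $|\cdot|$ for the maximum norm, $\rho$ for the spectral radius, $R[I]$ and $y^I$ for the restrictions of a matrix and a vector to $I\subset\bN$, and $I(y)=\{i:y_i=0\}$.

Suppose for the moment that $Q\ge0$ entrywise, and draw an edge from $j$ to $i$ if $q_{ij}>0$. The set $I^a$ of \emph{active} nodes of $I$ consists of the endpoints of paths in $I$, possibly of length zero, that start at a node $j$ with $a_{jj}>0$. With $I_t=I(X_t)$, the solutions in \cite{BHJ} are required to satisfy
\begin{equation}\label{eq:active}
\int_0^t\mathbf 1_{\{i\notin I_s^a\}}\,\dd L^i_s=0,\qquad i\in\bN.
\end{equation}
By \cite[Theorem 1.4]{BHJ} there is a unique maximal solution. Its lifetime $\tau$ satisfies
\begin{equation}\label{eq:BHJ}
\rho(Q[I^a_t])<1\ \text{ for }t<\tau,\qquad \rho(Q[I^a_\tau])\ge1\ \text{ if }\tau<\infty.
\end{equation}
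Two questions are raised there: whether $L$ stays bounded as $t\uparrow\tau$ \cite[Remark 1.5]{BHJ}, and whether there is a theory for arbitrary reflection matrices. Moreover, \eqref{eq:BHJ} gives only an inequality for the set $I_\tau$. We address all three points.

A square matrix $B$ is an \emph{$\cS$-matrix} if $Bu>0$ for some $u\ge0$. It is \emph{completely-$\cS$} if all its principal submatrices are $\cS$-matrices. We call a nonempty $J\subset\bN$ an \emph{obstruction} if $R[J]$ is not an $\cS$-matrix but $R[K]$ is one for every nonempty $K\subsetneq J$. Let $\cO$ be the set of obstructions. It is empty exactly when $R$ is completely-$\cS$, the case solved by Taylor \& Williams \cite{TW} for positive definite $A$. Otherwise we put
\[
d(y)=\min_{J\in\cO}\max_{j\in J}y_j,\qquad y\in[0,\infty)^N.
\]
This is the distance from $y$ to the union of the faces $\{y^J=0\}$, $J\in\cO$. If $Q\ge0$, the obstructions are the minimal sets with $\rho(Q[J])\ge1$; see Lemma \ref{lem:algebra}.

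\begin{definition}\label{def:sol}
A \emph{solution} from $x$ consists of a filtered probability space carrying the Brownian motion $W$, a stopping time $\tau$, and continuous adapted processes $X$ and $L$ on $[0,\tau)$ with the following properties: \eqref{eq:ps} holds, $X\ge0$, and each $L^i$ is nondecreasing, starts from zero, and increases only when $X^i=0$. If $d(x)>0$, we call the solution \emph{maximal} if a.s.\ $d(X_t)>0$ for all $t<\tau$, and $\inf_{t<\tau}d(X_t)=0$ on $\{\tau<\infty\}$.
\end{definition}

Part (i) of our first theorem justifies this terminology.

\begin{theorem}\label{thm:general}
Let $A$ be positive definite and let $R$ be any real matrix that is not completely-$\cS$.
\begin{enumerate}
\item If $d(x)=0$, every solution from $x$ has $\tau=0$. If $d(x)>0$, there is a maximal solution from $x$, its law $\pr_x$ is unique, and every solution from $x$ is an initial segment of a maximal one.
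\item If $d(x)>0$, then $\pr_x$-a.s.\ $\tau<\infty$, the processes $X$ and $L$ have finite limits at $\tau$, and $I(X_\tau)$ is an obstruction. Every obstruction occurs with positive probability.
\item There are $C,c,\gamma>0$, depending only on $R$ and $A$, such that for $d(x)>0$ and $t,z>0$,
\[
\pr_x\bigl(|L_{t\wedge\tau}|>z\bigr)\le2e^{-cz^2/t},\qquad
\pr_x\bigl(\sqrt\tau+|L_\tau|>z\bigr)\le C\bigl(d(x)/z\bigr)^\gamma.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:symmetric}
If $Q\ge0$ and $A$ is positive definite, then $I^a=I$ for all $I$, and by \eqref{eq:BHJ} the maximal solution of \cite{BHJ} is maximal in our sense. Part (ii) adds that removing any one particle from $I_\tau$ makes the spectral radius subcritical. In the symmetric case $q_{ij}=\alpha/N$ with $\alpha\ge1$, \emph{exactly} $\lceil N/\alpha\rceil$ particles are at the origin at the breakdown, provided fewer start there. For general $R$ we work with weak solutions, since pathwise uniqueness can fail even for completely-$\cS$ matrices \cite{BB}.
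\end{remark}

For degenerate noise we return to nonnegative weights, and answer the first question in the generality in which it was asked.

\begin{theorem}\label{thm:degenerate}
Let $Q\ge0$ and let $A$ be any covariance matrix. The maximal solution of \cite{BHJ} satisfies $\sup_{t<\tau}|L_t|<\infty$ a.s.\ on $\{\tau<\infty\}$.
\end{theorem}

This is close to the most one can say. In Remark \ref{rem:examples} we show that, for degenerate $A$, the set $I_\tau$ need not be minimal, $\ev|L_{t\wedge\tau}|$ can be infinite, and a constant drift can make $L$ explode. We do not treat weights of both signs together with degenerate noise.

\subsection{Mean-Field Limit}

The limit of the symmetric system is the reflected McKean--Vlasov SDE
\begin{equation}\label{eq:mv}
X_t=\xi+W_t-\alpha\ell_t+L_t,\qquad \ell_t=\ev L_t.
\end{equation}
Here $W$ is a standard Brownian motion independent of $\xi\ge0$, and $L$ reflects $X$ at zero. Assume $\alpha>1$ and $\pr(\xi=0)<1/\alpha$. By \cite[Theorem 1.12]{BHJ}, the unique maximal solution has a lifetime $T\in(0,\infty)$, the function $\ell$ is continuous on $[0,T]$, and
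\begin{equation}\label{eq:atom}
\pr(X_T=0)\ge1/\alpha.
\end{equation}
It is also observed in \cite{BHJ} that $(\ell_T-\ell_{T-r})/\sqrt r$ is unbounded. We replace both statements by exact ones, with no further assumption on $\xi$.

\begin{theorem}\label{thm:mf}
Let $\alpha>1$ and $\pr(\xi=0)<1/\alpha$.
\begin{enumerate}
\item $\pr(X_T=0)=1/\alpha$.
\item As $r\downarrow0$,
\[
\frac{\alpha^2(\ell_T-\ell_{T-r})^2}{r}=2\log\log\frac1r+5\log\log\log\frac1r-\log\pi+o(1).
\]
\item For every $z>0$,
\[
\lim_{r\downarrow0}\pr\biggl(X_{T-r}\le z\sqrt{\frac{r}{2\log\log(1/r)}}\biggr)=\frac{1-e^{-z}}{\alpha}.
\]
Moreover, $\pr(0<X_T\le x)\sim\bigl(2\alpha\log\log(1/x)\bigr)^{-1}$ as $x\downarrow0$.
\end{enumerate}
\end{theorem}

Part (i) is the counterpart of the count $\lceil N/\alpha\rceil$ in Remark \ref{rem:symmetric}. By part (iii), the mass that collapses is asymptotically exponentially distributed. It therefore takes the shape of the stationary laws found in \cite{BHJ} for $\alpha=1$.

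\subsection{Related Literature}

\subsubsection{Reflected Brownian motion in the orthant}

Harrison \& Reiman \cite{HR} solved \eqref{eq:ps} for $Q\ge0$ with $\rho(Q)<1$. For nondegenerate noise, the completely-$\cS$ condition is necessary \cite{RW} and sufficient \cite{TW} for global solutions from every starting point. For recent work on limits as $N\to\infty$, see Atar \cite{Atar}.

Besides \cite{BHJ}, the closest work to Theorem \ref{thm:general} is that of Franceschi \& Raschel \cite[Proposition 2]{FR}. Drawing on Taylor's thesis \cite{Taylor}, they obtain a solution up to and including the hitting time of the apex when $\cO=\{\bN\}$, and they also discuss absorption on a facet. For the planar case see Williams \cite{W85}. Thus the finiteness of $L_\tau$ was known for $\cO=\{\bN\}$ and nondegenerate noise. Our construction from completely-$\cS$ pieces is a localisation in the spirit of \cite{TW}, and testing the equation against a nonnegative left vector is an idea from \cite{RW,BHJ}. The new issue is that the faces of several obstructions intersect. We show that they are never reached simultaneously.

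\subsubsection{Supercooled Stefan problem and cell polarisation}

As explained in \cite{BHJ}, $\alpha$ times the law of $X_t$ corresponds to the cell polarisation model of Calvez et al.\ \cite{CHMV}, whose blow-up is also studied in \cite{LMM}. Its distribution function solves the supercooled Stefan problem. For the latter, the leading order $\sqrt{r\log\log(1/r)}$ and the doubly logarithmic terminal profile are not new. They were found by Herrero \& Vel\'azquez \cite{HV} in their study of the possible blow-up patterns of classical solutions; see also the formal asymptotics of King \& Evans \cite{KE}. For integrable data, Mu\~noz \cite{Munoz} proved that the limiting temperature at a continuity point of the free boundary is either zero or critical, a close relative of Theorem \ref{thm:mf} (i). Theorem \ref{thm:mf} shows that \eqref{eq:mv} selects this one pattern for every initial law. It also gives two further terms of the expansion, for which we know of no earlier proof.

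The link between atoms and upper functions of Brownian motion is due to Burdzy, Chen \& Sylvester \cite{BCS}. The identities of Lemma \ref{lem:identities} are a probabilistic version of the Hermite projections used in the PDE literature on blow-up. Blore \& Hambly \cite{BH} similarly apply It\^o's formula to caloric functions, in their case exponentials.

\subsection{Outline of the Paper}

Section \ref{sec:ps} proves Theorems \ref{thm:general} and \ref{thm:degenerate}. Its main step is a scale-invariant lower bound on the probability of dying on an obstruction. Section \ref{sec:mf} proves Theorem \ref{thm:mf} from three exact moment identities. Appendix \ref{sec:aux} records the classical facts that we use.

\section{Interacting Particle System}\label{sec:ps}

Throughout this section $\cO\neq\emptyset$, and $C,c>0$ denote constants that depend only on $R$ and $A$. We write $\Osc(f,[s,t])=\sup_{s\le t_1,t_2\le t}|f_{t_1}-f_{t_2}|$.

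Suppose that $I\subset\bN$ contains no obstruction. Let $R^I$ be the matrix obtained from $R$ by replacing each column $j\notin I$ by $(1,\dots,1)^\top$. It is completely-$\cS$, because each principal submatrix either is a principal submatrix of $R[I]$ or has a positive column. Let $\kappa$ be a constant for which the oscillation inequality, Proposition \ref{prop:osc}, holds for all the matrices $R^I$.

\begin{lemma}\label{lem:local}
Let $y=f+Rl\ge0$ be continuous paths on $[s,t]$, where each $l^i$ is nondecreasing and increases only when $y^i=0$. Suppose that $d(y_s)\ge r>0$ and $\Osc(f,[s,t])\le r/(4\kappa)$. Then $\Osc(y,[s,t])+\Osc(l,[s,t])\le r/4$, and $l^i$ is constant whenever $y^i_s\ge r$.
\end{lemma}

\begin{proof}
The set $I=\{i:y^i_s<r\}$ contains no obstruction. Until $|y-y_s|$ reaches $r/2$, only the components $l^i$ with $i\in I$ can increase, so the increments of $y$ and $l$ satisfy the same equation with $R^I$ in place of $R$. Proposition \ref{prop:osc} gives the asserted bound up to that time. The level $r/2$ is therefore never reached.
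\end{proof}

\subsection{Existence and Uniqueness}

In this subsection and the next, $A$ is positive definite. For each $J\in\cO$ fix a vector $v=v(J)$ with $v^\top R[J]\le0$ and smallest entry $1$ (Lemma \ref{lem:algebra}). Let $V$ be the largest of the sums $\sum_jv_j$, and set $c_0=\min\{1/(8\kappa),1/V\}$. We divide time into steps by
\begin{equation}\label{eq:steps}
\sigma_0=0,\qquad d_k=d(X_{\sigma_k}),\qquad \sigma_{k+1}=\inf\{t>\sigma_k:|W_t-W_{\sigma_k}|=c_0d_k\}.
\end{equation}

\begin{proposition}\label{prop:exist}
If $d(x)>0$, there is a maximal solution from $x$, and it is unique in law. It satisfies $\sigma_k<\tau$ for all $k$, $\sigma_k\uparrow\tau$, and
\begin{equation}\label{eq:step}
\Osc(X,[\sigma_k,\sigma_{k+1}])+\Osc(L,[\sigma_k,\sigma_{k+1}])\le d_k/4.
\end{equation}
\end{proposition}

\begin{proof}
Suppose the process has been built up to $\sigma_k$, and let $I=\{i:X^i_{\sigma_k}<d_k\}$. Run the process of Proposition \ref{prop:TW} with matrix $R^I$ from $X_{\sigma_k}$ until $\sigma_{k+1}$. By Proposition \ref{prop:osc} it satisfies \eqref{eq:step}. Hence $L^j$ stays constant for $j\notin I$, the piece solves \eqref{eq:ps}, and $d(X)\ge3d_k/4$ on it. Concatenate these pieces and set $\tau=\lim_k\sigma_k$. The driving noise is a continuous local martingale on $[0,\tau)$ with bracket $At$, so it can be continued to a Brownian motion. On $\{\tau<\infty\}$ we have $c_0d_k=|W_{\sigma_{k+1}}-W_{\sigma_k}|\to0$. Thus the solution is maximal.

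Now take any maximal solution and suppose that $\sigma_k<\tau$. By Lemma \ref{lem:local}, $d(X)\ge3d_k/4$ on $[\sigma_k,\sigma_{k+1}\wedge\tau)$. Maximality forces $\sigma_{k+1}<\tau$, and \eqref{eq:step} follows. If $\sigma_\infty=\lim_k\sigma_k$ were smaller than $\tau$, we would have $d(X_{\sigma_\infty})=\lim_kd_k=0$, which is excluded. Finally, the $k$th piece solves the equation with matrix $R^I$. Conditionally on $\F_{\sigma_k}$, continue it after $\sigma_{k+1}$ by the process of Proposition \ref{prop:TW}. The result is a global solution for $R^I$, whose law is unique. So the conditional law of each piece is the one used in our construction.
\end{proof}

A maximal solution restarted at a stopping time before $\tau$ is conditionally a maximal solution, and Brownian scaling preserves maximality. By uniqueness, the family $(\pr_x)$ is therefore strong Markov and scale invariant.

\subsection{Breakdown on a Minimal Face}

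We begin close to the face of one obstruction and away from all the others.

\begin{lemma}\label{lem:near}
There is $\eta\in(0,1/2)$ with the following property. Let $J\in\cO$, and let $y$ satisfy $d(y)>0$, $y_j\le2\eta$ for $j\in J$, and $y_i\ge1/2$ for $i\notin J$. Then
\[
\pr_y\bigl(\tau\le1,\ |L_{\tau-}|\le1,\ I(X_{\tau-})=J\bigr)\ge1/2.
\]
\end{lemma}

\begin{proof}
Let $S_k=v^\top X^J_{\sigma_k}$. Let $K$ be the first $k$ for which $S_k>1/4$ or $X^i_{\sigma_k}<1/4$ for some $i\notin J$. Every other obstruction contains an index outside $J$. For $k<K$ we therefore have $d_k=|X^J_{\sigma_k}|\in[S_k/V,S_k]$, and by Lemma \ref{lem:local} no $L^i$ with $i\notin J$ moves during the $k$th step. Since $v^\top R[J]\le0$,
\[
S_{k+1}\le S_k+d_k\zeta_k,\qquad \zeta_k=v^\top(W^J_{\sigma_{k+1}}-W^J_{\sigma_k})/d_k.
\]
The variable $\zeta_k$ is independent of $\F_{\sigma_k}$. Its law does not depend on $k$, and is symmetric, nondegenerate and supported in $[-1,1]$. Strict concavity gives $\delta>0$ with $\ev\sqrt{1+\theta\zeta_k}\le1-\delta$ for all $\theta\in[1/V,1]$. Hence
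\[
\ev\bigl[\sqrt{S_{k+1}};\,k+1\le K\bigr]\le(1-\delta)\,\ev\bigl[\sqrt{S_k};\,k\le K\bigr].
\]
Moreover, $(\sigma_{k+1}-\sigma_k)/d_k^2$ is independent of $\F_{\sigma_k}$ and has a fixed integrable law. It follows that
\[
\ev\Bigl[\sum_{k\le K}\sqrt{S_k}+\sum_{k<K}(\sigma_{k+1}-\sigma_k)^{1/4}\Bigr]\le C\sqrt\eta.
\]
For small $\eta$, with probability at least $1/2$ we thus have $\sum_{k\le K}S_k\le1/4$ and $\sigma_K\le1$. On this event, \eqref{eq:step} shows that $X$ and $L$ move by at most $1/16$ up to $\sigma_K$. So $K=\infty$ and $\sigma_K=\tau$. Finally, $S_k\to0$, while the coordinates outside $J$ stay above $1/4$.
\end{proof}

\begin{proposition}\label{prop:kill}
There are $p,C_1>0$ such that for all $x$ with $d(x)>0$,
\[
\pr_x\bigl(\tau\le C_1d(x)^2,\ |L_{\tau-}|\le C_1d(x),\ I(X_{\tau-})\in\cO\bigr)\ge p.
\]
Moreover, $\pr_x(I(X_{\tau-})=J)>0$ for every $J\in\cO$.
\end{proposition}

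\begin{proof}
By scaling we may assume $d(x)=1$. Then the law of $\sigma_1$ does not depend on $x$.

We first move the process off the boundary. For $\epsilon>0$, apply the It\^o--Tanaka formula to $\int_0^{X^i}(z\wedge\epsilon)\,\dd z$. The first derivative of this function is bounded by $\epsilon$, so \eqref{eq:step} gives
\[
\ev_x\int_0^{\sigma_1}\mathbf 1_{\{X^i_t<\epsilon\}}\,\dd t\le C\epsilon.
\]
Fix $\epsilon$ so small that the sum of these expectations over $i$ is at most $\ev\sigma_1/2$. Let $\varrho=\inf\{t:\min_iX^i_t\ge\epsilon\}$. Then $\ev_x[\sigma_1;\varrho>\sigma_1]\le\ev\sigma_1/2$. Choosing $C_2$ with $\ev[\sigma_1;\sigma_1>C_2]\le\ev\sigma_1/4$, we obtain
\[
\pr_x(\varrho\le\sigma_1\le C_2)\ge\ev\sigma_1/(4C_2).
\]

Next, choose $J\in\cO$ with $|x^J|=1$. On $\{\varrho\le\sigma_1\}$, the point $y=X_\varrho$ satisfies $\min_iy_i\ge\epsilon$ and $|y^J|\le5/4$. Define $y^*$ by $y^*_j=\eta$ for $j\in J$ and $y^*_i=y_i+1$ otherwise, and consider the event
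\[
\sup_{0\le t\le1}\bigl|W_{\varrho+t}-W_\varrho-t(y^*-y)\bigr|\le(\epsilon\wedge\eta)/2.
\]
Since $|y^*-y|\le2$, the Cameron--Martin theorem bounds its conditional probability from below, uniformly in $x$ and $y$. On this event, $X$ stays in the open orthant during $[\varrho,\varrho+1]$, $L$ is constant there, and $X_{\varrho+1}$ satisfies the hypotheses of Lemma \ref{lem:near}. That lemma and the strong Markov property give the first claim. The same argument works for any $J\in\cO$, with a positive lower bound that depends on $|x^J|$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(ii) Let $E$ be the event that $\tau<\infty$, $|L_{\tau-}|<\infty$ and $I(X_{\tau-})\in\cO$. The first two conditions ensure that $X_{\tau-}$ exists. The event $E$ is measurable with respect to $\bigvee_k\F_{\sigma_k}$, and Proposition \ref{prop:kill} gives
\[
\pr_x(E\mid\F_{\sigma_k})=\pr_{X_{\sigma_k}}(E)\ge p\qquad\text{for all }k.
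\]
By L\'evy's zero--one law, $\mathbf 1_E\ge p$ a.s. Hence $\pr_x(E)=1$.

(iii) Choose $C_3>C_1$ with $\pr(\sup_{t\le C_1}|W_t|\ge C_3-C_1)\le p/2$. Set $\theta_0=0$. If $\theta_n<\tau$, let $\theta_{n+1}$ be the minimum of $\tau$, of $\theta_n+C_3d(X_{\theta_n})^2$, and of the first time $t > \theta_n$ at which
\[
|L_t-L_{\theta_n}|+|W_t-W_{\theta_n}|=C_3d(X_{\theta_n}).
\]
Then $\theta_{n+1}=\tau$ with conditional probability at least $p/2$, and $d(X_{\theta_{n+1}})\le Cd(X_{\theta_n})$. So there is $C_4>1$ with
\[
\pr_x\bigl(\sqrt\tau+|L_\tau|>C_4^n\,d(x)\bigr)\le(1-p/2)^n,\qquad n\ge1.
\]
This is the second estimate.

For the first, cut $[0,1]$ into $n_W$ intervals on which $W$ oscillates by at most $1/(4\kappa)$, where $n_W<\infty$ depends only on $W$. Before $d(X)$ first drops to $1$ or below, Lemma \ref{lem:local} bounds $|L|$ on $[0,1]$ by $n_W/4$. From then on, the second estimate applies. Hence there is $z_0$ with $\sup_x\pr_x(|L_{1\wedge\tau}|\ge z_0)\le1/2$. By the strong Markov property, $\pr_x(|L_{1\wedge\tau}|>nz_0)\le2^{-n}$. Consequently $\sup_x\ev_x\exp(c_1|L_{1\wedge\tau}|)\le2$ for some $c_1>0$. Rescaling this bound to intervals of length $1/n$ and using the Markov property, we get
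\[
\ev_x\exp\bigl(c_1\sqrt n\,|L_{1\wedge\tau}|\bigr)\le2^n.
\]
Markov's inequality with $n=\lceil c_1^2z^2/4\rceil$ yields $\pr_x(|L_{1\wedge\tau}|>z)\le2e^{-c_1^2z^2/4}$. General $t$ follows by scaling.

(i) Let $(X,L,\tau')$ be any solution from $x$, and suppose first that $d(x)>0$. Set $\varrho=\tau'\wedge\inf\{t<\tau':d(X_t)=0\}$. On the event $\{\varrho<\infty,\ \inf_{t<\varrho}d(X_t)>0\}$, Lemma \ref{lem:local} shows that $X$ and $L$ have limits at $\varrho$. There we continue them by a maximal solution from $X_{\varrho-}$, on an enlarged space and with fresh noise. The result is a maximal solution that agrees with the given one on $[0,\varrho)$.

On $\{\varrho<\tau'\}$ its lifetime is $\varrho$, so $J=I(X_\varrho)$ is an obstruction by (ii). For a short time after $\varrho$, the coordinates outside $J$ of the given solution stay positive, whence
\[
0\le v^\top X^J_t\le v^\top(W^J_t-W^J_\varrho).
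\]
The right-hand side is a nondegenerate Brownian motion started from zero, so this has probability zero. Thus $\varrho=\tau'$ a.s.

Now let $d(x)=0$. Each $X^i$ has quadratic variation $a_{ii}t$, so by the occupation time formula it spends no time at zero. We can therefore choose $t_n\downarrow0$ such that $d(X_{t_n})>0$ a.s.\ on $\{t_n<\tau'\}$. By the previous case and (iii), for $s>0$,
\[
\pr(\tau'>t_n+s)\le\ev\Bigl[1\wedge C\bigl(d(X_{t_n})/\sqrt s\bigr)^\gamma;\ t_n<\tau'\Bigr].
\]
The right-hand side tends to zero, because $d(X_{t_n})\to d(x)=0$ on $\{\tau'>0\}$. Hence $\tau'=0$.
\end{proof}

\subsection{Degenerate Covariance}

We now assume that $Q\ge0$ and that $A$ is arbitrary. We only use that $(X,L,\tau)$ is a solution satisfying \eqref{eq:active} and the first half of \eqref{eq:BHJ}, which is \cite[Lemma 2.2]{BHJ}.

Call $J\subset\bN$ \emph{critical} if $Q[J]$ is irreducible and $\rho(Q[J])=1$. For such $J$, let $v>0$ be the left Perron vector of $Q[J]$ with smallest entry $1$. Then
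\begin{equation}\label{eq:S}
S_t:=v^\top X^J_t=S_0+M_t-D_t,\qquad M=v^\top W^J,\qquad D=\sum_{i\in J}\sum_{j\notin J}v_iq_{ij}L^j.
\end{equation}
The process $D$ is nondecreasing. We first show that once $S$ is small, little time remains.

\begin{lemma}\label{lem:time}
Let $J$ be critical, let $2^{-n}<S_0$ with $n\ge1$, and set $\theta_n=\inf\{t<\tau:S_t\le2^{-n}\}$. Then
\[
\pr\bigl(\theta_n<\infty,\ \tau>\theta_n+n^44^{-n}\bigr)\le Cn^{-2}.
\]
\end{lemma}

\begin{proof}
It suffices to find a standard Brownian motion, started from zero at time $\theta_n$, that stays above $-C2^{-n}$ on $[\theta_n,\tau)$. The reflection principle then gives the bound. If $v^\top A[J]v>0$, a multiple of $M-M_{\theta_n}$ will do, since $0\le S_t\le2^{-n}+M_t-M_{\theta_n}$.

Otherwise $M=0$, and $D_t<D_{\theta_n}$ for all $t<\theta_n$. So $\theta_n$ lies in the support of $\dd L^j$ for some $j\notin J$ with $\sum_{i\in J}v_iq_{ij}>0$. The set $\{t<\tau:j\in I^a_t\}$ is a finite union of sets on which a given list of coordinates vanishes. It is therefore closed in $[0,\tau)$, and \eqref{eq:active} implies $j\in I^a_{\theta_n}$.

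Hence there is a simple path $i_0,\dots,i_m=j$ in $I_{\theta_n}$ with $a_{i_0i_0}>0$. Starting it from its last node with positive variance, we may assume $a_{i_ki_k}=0$ for $k\ge1$. We choose $j$ and the path in an $\F_{\theta_n}$-measurable way. Let a tilde denote increments since $\theta_n$. On $[\theta_n,\tau)$,
\[
0\le X^{i_0}\le\tilde W^{i_0}+\tilde L^{i_0},\qquad
0\le X^{i_k}\le\tilde L^{i_k}-q_{i_ki_{k-1}}\tilde L^{i_{k-1}}\quad(1\le k\le m).
\]
It follows that $2^{-n}\ge\tilde D\ge c\tilde L^{i_0}\ge-c\tilde W^{i_0}$. So a multiple of $\tilde W^{i_0}$ will do.
\end{proof}

\begin{proposition}\label{prop:class}
If $J$ is critical, then $L^J$ is a.s.\ bounded on the event $\{\tau<\infty,\ D_{\tau-}<\infty\}$.
\end{proposition}

\begin{proof}
Suppose first that $S_0=0$. If $M$ is nondegenerate, \eqref{eq:S} forces $\tau=0$. If $M=0$, then $X^J\equiv0$. In that case no node of $J$ is ever active before $\tau$: otherwise all of them would be, contradicting $\rho(Q[I^a_t])<1$. So $L^J=0$ by \eqref{eq:active}.

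Now let $S_0>0$. We have $X^J=f+R[J]L^J$ with
\[
\Osc(f,[s,t])\le\Osc(W,[s,t])+D_t-D_s.
\]
Proper principal submatrices of $Q[J]$ have spectral radius less than one. So $J$ is the only obstruction of $R[J]$, and the associated distance is $|X^J|\ge cS$.

Let $K_W$ be the $2/5$-H\"older constant of $W$ on $[0,\tau]$, and suppose $S\ge r>0$ on $[s,t]\subset[0,\tau)$. We can cut $[s,t]$ into at most
\[
C\bigl(1+(D_t-D_s)/r+(t-s)(K_W/r)^{5/2}\bigr)
\]
intervals, to each of which Lemma \ref{lem:local} applies with the matrix $R[J]$ and the radius $cr$. Therefore
\begin{equation}\label{eq:pathwise}
|L^J_t-L^J_s|\le C\bigl(r+D_t-D_s+K_W^{5/2}(t-s)r^{-3/2}\bigr).
\end{equation}
This settles the case $\inf_{t<\tau}S_t>0$. In the remaining case, $\theta_n<\tau$ for all $n$. By Lemma \ref{lem:time} and the Borel--Cantelli lemma, $\tau-\theta_n\le n^44^{-n}$ for all large $n$. In particular $\theta_n\uparrow\tau$. Applying \eqref{eq:pathwise} with $r=2^{-n-1}$ gives
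\[
|L^J_{\theta_{n+1}}-L^J_{\theta_n}|\le C\bigl(2^{-n}+D_{\theta_{n+1}}-D_{\theta_n}+K_W^{5/2}n^42^{-n/2}\bigr)
\]
for large $n$, and the right-hand side is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degenerate}]
We work on $\{\tau<\infty\}$. The process $X^i$ is the Skorokhod reflection of $x_i+W^i$ minus a nondecreasing process. Hence $X^i_t\le x_i+2\sup_{s\le t}|W^i_s|$, and $RL=X-x-W$ is bounded on $[0,\tau)$.

Suppose that $K=\{i:L^i_{\tau-}=\infty\}$ is nonempty. Let $J$ be a strongly connected component of the graph on $K$ that receives no edge from $K\setminus J$. Then $\sum_{j\notin J}q_{ij}L^j$ is bounded for every $i\in J$, and so $R[J]L^J$ is bounded. Multiplying by a positive left Perron vector $v$ of $Q[J]$, we see that $(1-\rho(Q[J]))\,v^\top L^J$ is bounded. Since $v^\top L^J\to\infty$, we get $\rho(Q[J])=1$. Thus $J$ is critical, $D_{\tau-}<\infty$, and $L^J$ is unbounded. By Proposition \ref{prop:class}, this has probability zero for each of the finitely many possible $J$.
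\end{proof}

\begin{remark}\label{rem:examples}
Let $B$ be a standard Brownian motion, and let $D$ be continuous, adapted and nondecreasing with $D_0=0$. Consider
\[
X^1=\tfrac12+B-D+L^1-L^2,\qquad X^2=\tfrac12-B+L^2-L^1.
\]
Here $S=X^1+X^2=1-D$, and the system lives until the time $\tau$ at which $D$ reaches $1$. It\^o's formula for $X^1X^2/S$ gives
\[
L^1_t+L^2_t=\int_0^t\frac{\dd s}{S_s}+\frac{X^1_tX^2_t}{S_t}-\frac14+\int_0^t\Bigl(\frac{X^2_s}{S_s}\Bigr)^2\dd D_s+\int_0^t\frac{X^1_s-X^2_s}{S_s}\,\dd B_s.
\]
Apart from the first term, the right-hand side is a bounded process plus a martingale with bracket at most $t$. For the drift $D_t=t$, the local times therefore explode at time $1$; compare \cite{BKR}.

Now let $D=L^3$ be the reflection term of an independent third particle started from zero. This is an instance of \eqref{eq:ps} with $Q\ge0$. Since $L^3_s$ has the law of $|B_s|$, we have $\ev[1/S_s;\,s<\tau]=\infty$ for all $s>0$. Hence $\ev|L_{t\wedge\tau}|=\infty$ for all $t>0$. Moreover $I_\tau=\{1,2,3\}$, whereas the only obstruction is $\{1,2\}$.
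\end{remark}

\section{The Mean-Field Limit}\label{sec:mf}

We assume the hypotheses of Theorem \ref{thm:mf}. Constants may depend on $\alpha$ and on the law of $\xi$, and limits are taken as $r\downarrow0$ unless stated otherwise. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $B$ for a standard Brownian motion independent of $\xi$. Measuring time backwards from $T$, we define for $r\in[0,T]$
\[
g(r)=\alpha(\ell_T-\ell_{T-r}),\qquad Z_r=g(r)-X_{T-r},\qquad u(r,x)=\alpha\,\pr(Z_r\ge x).
\]
We set $m=u(0,0)=\alpha\,\pr(X_T=0)$, so that $m\ge1$ by \eqref{eq:atom}. For $r>0$ we use the rescaled quantities
\[
\lambda=\lambda(r)=\frac{g(r)}{\sqrt r},\qquad Y=\frac{Z_r}{\sqrt r},\qquad \Delta=\lambda-Y=\frac{X_{T-r}}{\sqrt r}\ge0,
\]
and the average $U(r)=\ev\,u(r,B_r)=\alpha\,\ev\Phi(Y)$.

\subsection{The Size of the Atom}

For $M\ge2$ with $Mr\le T$, let
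\[
H_{r,M}(y)=\pr\bigl(y+B_{s-1}>\sqrt s\,\lambda(rs)\text{ for some }s\in[1,M]\bigr).
\]

\begin{lemma}\label{lem:reversal}
For $0\le r\le r'\le T$,
\begin{equation}\label{eq:rep}
u(r,x)=\ev\bigl[u(r',x+B_{r'-r});\ x+B_{s-r}\le g(s)\text{ for all }s\in[r,r']\bigr].
\end{equation}
The function $U$ is nondecreasing with $U(0+)=m$, and
\begin{equation}\label{eq:compare}
|u(r,y\sqrt r)-U(Mr)|\le\alpha H_{r,M}(y)+C(1+|y|)/\sqrt M.
\end{equation}
Moreover, $\lambda\to\infty$, and $u(r,y\sqrt r)\to m$ for every $y\in\R$.
\end{lemma}

\begin{proof}
By Skorokhod's formula, $X_t$ is the maximum of $\xi+W_t-\alpha\ell_t$ and the variables $W_t-W_s-\alpha(\ell_t-\ell_s)$, $s\le t$. Reversing $W$ from $t=T-r$, we obtain
\[
u(r,x)=\alpha\,\pr\bigl(x+B_{s-r}\le g(s)\text{ for all }s\in[r,T],\ x+B_{T-r}+\xi\le g(T)\bigr).
\]
The Markov property gives \eqref{eq:rep}. It also gives
\[
U(r)=\alpha\,\pr\bigl(B_s\le g(s)\text{ for all }s\in[r,T],\ B_T+\xi\le g(T)\bigr),
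\]
which decreases to $m$ as $r\downarrow0$. To obtain \eqref{eq:compare}, take $r'=Mr$ in \eqref{eq:rep} and drop the constraint, at a cost of at most $\alpha H_{r,M}(y)$. Then use that $\mathcal N(y,M-1)$ and $\mathcal N(0,M)$ are within $C(1+|y|)/\sqrt M$ in total variation.

Since $m>0$, Blumenthal's zero--one law shows that a.s.\ $B\le g$ on some interval $[0,\delta]$. Hence $\Phi(\lambda)=\pr(B_r\le g(r))\to1$, that is, $\lambda\to\infty$. It follows that $H_{r,M}(y)\to0$ for fixed $M$ and $y$. The last claim follows from \eqref{eq:compare} on letting $r\to0$ and then $M\to\infty$.
\end{proof}

Define
\[
\eps(r)=\int_0^r\frac{\lambda(s)\varphi(\lambda(s))}{2s}\,\dd s,\quad
\delta_1(r)=\int_0^r\frac{\varphi(\lambda(s))}{2\sqrt{rs}}\,\dd s,\quad
\delta_2(r)=\int_0^r\frac{1-\Phi(\lambda(s))}{r}\,\dd s.
\]
The first of these is, up to a constant factor, the integral in Kolmogorov's test for upper functions. Note that $\delta_1,\delta_2\to0$. Let $\psi_k(y)=\ev[(y-B_1)^k;\,B_1<y]$, so that
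\[
\psi_0=\Phi,\qquad\psi_1=y\Phi+\varphi,\qquad\psi_2=y\psi_1+\Phi.
\]

\begin{lemma}\label{lem:identities}
The integral $\eps(r)$ is finite. With $\bar\eps=m-1+\eps$, we have $U=\Phi(\lambda)+\bar\eps$ and
\begin{align}
\alpha\,\ev[\Delta\Phi(Y)-\varphi(Y)]&=\lambda\bar\eps-\varphi(\lambda)+\delta_1,\label{eq:I1}\\
\alpha\,\ev[\Delta\psi_1(Y)]&=1+\bar\eps-\lambda\delta_1-\delta_2,\label{eq:I2}\\
\alpha\,\ev[\Delta^2\Phi(Y)-(\lambda+\Delta)\varphi(Y)]&=\lambda^2\bar\eps-1-\bar\eps+2\lambda\delta_1+\delta_2-\lambda\varphi(\lambda).\label{eq:I3}
\end{align}
\end{lemma}

\begin{proof}
For $k=0,1,2$, the function $f_k(r,z)=r^{k/2}\psi_k(z/\sqrt r)$ solves $\partial_rf_k=\frac12\partial_z^2f_k$. It is bounded, together with its $z$-derivative, on $\{z\le g(T)\}$ when $r$ is bounded away from zero. We have $Z_{T-t}=g(T)-\xi-W_t-L_t$, and $L$ increases only when $Z_{T-t}=g(T-t)$. It\^o's formula and $\ell=\ev L$ therefore give
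\[
\dd\,\ev f_k(T-t,Z_{T-t})=-\partial_zf_k(T-t,g(T-t))\,\dd\ell_t.
\]
We compare this with the chain rule for $f_k(T-t,g(T-t))$. The terms in $\dd\ell_t$ cancel in the difference below, and we get
\[
\frac{\dd}{\dd r}\Bigl(f_k(r,g(r))-\alpha\,\ev f_k(r,Z_r)\Bigr)=(\partial_rf_k)(r,g(r)).
\]
For $k=0,1,2$, the right-hand side equals $-\lambda\varphi(\lambda)/(2r)$, $\varphi(\lambda)/(2\sqrt r)$ and $\Phi(\lambda)$, respectively. For $k=0$ the bracket tends to $1-m$, by Lemma \ref{lem:reversal}. For $k=1,2$ it tends to zero, since $0\le f_k(r,Z_r)\le f_k(r,g(r))\to0$. Integrating, we find that $\eps$ is finite and that
\[
\alpha\ev\psi_0(Y)=\psi_0(\lambda)+\bar\eps,\quad
\alpha\ev\psi_1(Y)=\psi_1(\lambda)-\delta_1,\quad
\alpha\ev\psi_2(Y)=\psi_2(\lambda)-1+\delta_2.
\]
The combinations $\lambda\psi_0-\psi_1$ and $\lambda\psi_1-\psi_2+\psi_0$ give \eqref{eq:I1} and \eqref{eq:I2}. Subtracting \eqref{eq:I2} from $\lambda$ times \eqref{eq:I1} gives \eqref{eq:I3}.
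\end{proof}

Let $\nu=\nu_r$ be the measure with density $\alpha\Phi(Y)$ with respect to $\pr$, and write $\nu[\,\cdot\,]$ for its integrals. Its total mass is $U(r)$. Since $\psi_1(y)\ge\max\{y\Phi(y),0\}$, the identity \eqref{eq:I2} and the definition of $\nu$ give, for $y>0$ and small $r$,
\begin{equation}\label{eq:nu}
\nu[\Delta;\,Y\ge y]\le C/y,\qquad \nu(Y<y)\le U(r)-\Phi(y)\,u(r,y\sqrt r).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mf} (i)]
By \eqref{eq:nu} and Lemma \ref{lem:reversal}, $\limsup\nu(Y<1)\le m(1-\Phi(y))$ for every $y\ge1$. So $\nu(Y<1)\to0$. Since $\Delta\Phi(Y)\le\lambda\Phi(Y)+C$, it follows that
\[
\nu[\Delta]\le\nu[\Delta;\,Y\ge1]+\lambda\,\nu(Y<1)+C=o(\lambda).
\]
Dividing \eqref{eq:I1} by $\lambda$, we obtain $\limsup\bar\eps\le0$. Thus $m\le1$.
\end{proof}

\subsection{The Rate and Profile of the Breakdown}

From now on $\bar\eps=\eps$. We put $a=a(r)=\eps(r)^{-1/2}$, which increases to infinity as $r\downarrow0$. By definition of $\eps$,
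\begin{equation}\label{eq:ode}
-r\,\frac{\dd(a^2)}{\dd r}=\frac12a^4\lambda\varphi(\lambda).
\end{equation}
Our aim is to prove $\lambda^2=a^2+3+o(1)$, which turns \eqref{eq:ode} into a closed equation. We call a quantity \emph{negligible} if it is $O(a^{-n})$ for every $n$. We fix $M=a^{20}$ and write $H=H_{r,M}$. A union bound over $O(\log a)$ dyadic intervals shows that, for each $c>0$,
\begin{equation}\label{eq:gauss}
\pr\bigl(B_s>ca\sqrt{1+s}\text{ for some }s\in[0,M]\bigr)\quad\text{is negligible}.
\end{equation}

\begin{lemma}\label{lem:slow}
We have $\liminf\lambda/a\ge1$ and $Mr\to0$. The quantities $\lambda\varphi(\lambda)$, $\delta_1$, $\delta_2$ and $\sup_{s\in[1,M]}|a(rs)^2-a^2|$ are negligible.
\end{lemma}

\begin{proof}
Since $\lambda=\Delta+Y$, the integrand in \eqref{eq:I3} is
\[
\Delta^2\Phi(Y)-(2\Delta+Y)\varphi(Y)\ge-\varphi(Y)^2/\Phi(Y)-Y\varphi(Y).
\]
The lower bound tends to zero as $|Y|\to\infty$. For $Y$ in a bounded set, the integrand is positive once $\lambda$ is large. So the left-hand side of \eqref{eq:I3} is at least $-o(1)$. For small $r$ we also have $\delta_1\le\eps$. Hence $(\lambda^2+2\lambda)\eps\ge1-o(1)$, which is the first claim.

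In particular, for small $r$ we have $\lambda(s)\ge a(r)/2$ for all $s\le r$. Therefore $\lambda\varphi(\lambda)$, $\delta_1$ and $\delta_2$ are negligible, and so is the right-hand side of \eqref{eq:ode}. Bounding the latter by $1$ gives $a^2\le C+\log(1/r)$, whence $Mr\to0$. The same bound gives $0\le a^2-a(rs)^2\le\log M=o(a^2)$ for $s\in[1,M]$. Thus $a(rs)\sim a$ uniformly in $s$. A second use of \eqref{eq:ode} now shows that the difference is negligible.
\end{proof}

Combining \eqref{eq:nu} with \eqref{eq:compare} and $U(r)\le U(Mr)$, we find for each fixed $K$ that
\begin{equation}\label{eq:tail}
\nu(Y<y)\le\alpha H(y)+O(a^{-9}),\qquad\text{uniformly in }y\in[a/8,Ka].
\end{equation}
Next we look at the particles on the scale $\sqrt r/a$. Set
\[
\Theta=a\Delta,\qquad\beta=\beta(r)=\lambda^2-a^2.
\]

\begin{lemma}\label{lem:moments}
We have $\lambda=O(a)$, $\nu[\Theta^3;\,Y<a/8]\to0$, and
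\begin{equation}\label{eq:moments}
\nu[\Theta]=\lambda/a+o(1),\qquad\nu[\Theta^2]=\beta-1+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:slow}, $\lambda(rs)\ge a/4$ for $s\in[1,M]$ and small $r$. So $H(a/8)$ is negligible by \eqref{eq:gauss}, and \eqref{eq:tail} gives $\nu(Y<a/8)=O(a^{-9})$. For $|y|\le a$ we have $\varphi(y)\le Ca\Phi(y)$. For $y\le-a$ and $y\ge a/8$, the function $|y|^k\varphi(y)$ is uniformly negligible, and so is $|y|^k\Phi(y)$ for $y\le-a$. Hence, for $0\le k\le3$,
\begin{equation}\label{eq:errors}
\nu[\Delta^k;\,Y<a/8]+a^{-1}\ev[\Delta^k\varphi(Y)]\le C(\lambda+a)^ka^{-9}.
\end{equation}
By \eqref{eq:I1}, the first part of \eqref{eq:nu}, and \eqref{eq:errors},
\[
\lambda a^{-2}\le\nu[\Delta]+\varphi(\lambda)\le C/a+C(\lambda+a)a^{-9}.
\]
Thus $\lambda=O(a)$, and \eqref{eq:errors} with $k=3$ gives the second claim. Finally, \eqref{eq:I1} and \eqref{eq:I3} become
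\[
\nu[\Delta]=\lambda\eps+O(a^{-8}),\qquad\nu[\Delta^2]=\lambda^2\eps-1-\eps+O(a^{-7}).
\]
Multiplying by $a$ and $a^2$, respectively, gives \eqref{eq:moments}.
\end{proof}

By \eqref{eq:moments}, $\beta\ge1/2$ for small $r$. Together with Lemma \ref{lem:slow}, this gives
\begin{equation}\label{eq:lower}
\lambda(rs)\ge a\qquad\text{for }s\in[1,M]\text{ and small }r.
\end{equation}
Substitute $s=1+t/a^2$ and define
\[
h_r(t)=a\bigl(\sqrt s\,\lambda(rs)-\lambda\bigr).
\]
This function is nonnegative, because $g$ is nondecreasing. By Brownian scaling,
\begin{equation}\label{eq:layer}
H(\lambda-z/a)=\pr\bigl(B_t>z+h_r(t)\text{ for some }t\le(M-1)a^2\bigr).
\end{equation}

\begin{lemma}\label{lem:bounded}
There is $c>0$ such that, for $z,t_0\ge0$, the times $t\ge t_0$ contribute at most
\begin{equation}\label{eq:late}
\pr\Bigl(\sup_{t\ge t_0}\bigl(B_t-c(t-\beta)_+\bigr)>z\Bigr)+\text{\rm a negligible term}
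\end{equation}
to \eqref{eq:layer}, uniformly in $z$ and $t_0$. Moreover, $\beta$ and $\nu[\Theta^3]$ are bounded as $r\downarrow0$.
\end{lemma}

\begin{proof}
Choose $K\ge1$ with $\lambda\le Ka$. For $s\le4K^2$, \eqref{eq:lower} gives
\[
h_r(t)\ge\bigl(a^2\sqrt s-a\lambda\bigr)_+=\frac{(t-\beta)_+}{\sqrt s+\lambda/a}\ge\frac{(t-\beta)_+}{3K}.
\]
For $s>4K^2$ we have $\sqrt s\,\lambda(rs)-\lambda\ge a\sqrt s/2$, so by \eqref{eq:gauss} these times contribute a negligible amount. This proves \eqref{eq:late}.

For $t_0=0$, the supremum in \eqref{eq:late} is at most $\sup_{t\le\beta}B_t$ plus an exponential variable of fixed rate. Its third moment is therefore at most $C(1+\beta)^{3/2}$. Now $\{\Theta>z\}=\{Y<\lambda-z/a\}$, so \eqref{eq:tail} applies to this event for $0\le z\le a(\lambda-a/8)$. Using also Lemma \ref{lem:moments}, we get
\[
\nu[\Theta^3]\le o(1)+\int_0^{a(\lambda-a/8)}3z^2\,\nu(\Theta>z)\,\dd z\le C(1+\beta)^{3/2}+O(a^{-3})+o(1).
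\]
By \eqref{eq:moments} and the Cauchy--Schwarz inequality,
\[
\beta-1+o(1)=\nu[\Theta^2]\le\bigl(\nu[\Theta]\,\nu[\Theta^3]\bigr)^{1/2}\le C(1+\beta)^{3/4}.
\]
Hence $\beta$ is bounded, and so is $\nu[\Theta^3]$.
\end{proof}

\begin{proposition}\label{prop:three}
We have $\beta\to3$, and $\nu(\Theta>z)\to e^{-z}$ for every $z>0$.
\end{proposition}

\begin{proof}
Fix $z>0$ and let $y=\lambda-z/a$. On $\{\Theta\le z\}$ we have $\Phi(Y)\to1$ uniformly, so
\begin{equation}\label{eq:nuu}
\nu(\Theta\le z)=u(r,y\sqrt r)+o(1).
\end{equation}
Apply \eqref{eq:rep} with $r'=Mr$. The variables $(y+B_{M-1})/\sqrt M$ are tight, and $u$ is monotone in space. The last claim of Lemma \ref{lem:reversal}, with $m=1$, thus shows that $u(Mr,\sqrt r(y+B_{M-1}))\to1$ in probability. Hence $u(r,y\sqrt r)=1-H(y)+o(1)$. Since $U\to1$, this means $\nu(\Theta>z)=H(y)+o(1)$. By \eqref{eq:layer} and Lemma \ref{lem:bounded},
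\begin{equation}\label{eq:approx}
\lim_{t_0\to\infty}\limsup_{r\downarrow0}\Bigl|\nu(\Theta>z)-\pr\bigl(B_t>z+h_r(t)\text{ for some }t\le t_0\bigr)\Bigr|=0.
\end{equation}
Because $\beta$ is bounded, Lemma \ref{lem:slow} gives $\lambda(rs)=a+(\beta(rs)+o(1))/(2a)$. Consequently, locally uniformly in $t$,
\begin{equation}\label{eq:h}
h_r(t)=\frac t2+\frac{\beta(rs)-\beta(r)}2+o(1),\qquad s=1+t/a^2.
\end{equation}
Recall that $\pr(\sup_{t\ge0}(B_t-t/2)>z)=e^{-z}$.

Choose $r_n\downarrow0$ with $\beta(r_n)\to\liminf\beta$. Along this sequence, \eqref{eq:h} gives $h_r(t)\ge t/2-o(1)$ locally uniformly. By \eqref{eq:approx}, every subsequential limit of the law of $\Theta$ under $\nu_{r_n}$ is stochastically smaller than the standard exponential law. Such a limit has mean one, by \eqref{eq:moments} and the bound on third moments. It must therefore equal the exponential law. So $\nu_{r_n}[\Theta^2]\to2$, and \eqref{eq:moments} gives $\liminf\beta=3$.

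Along a sequence on which $\beta$ tends to $\limsup\beta$, the same argument applies with the inequalities reversed. It gives $\limsup\beta=3$. Thus $\beta\to3$ and $h_r(t)\to t/2$ locally uniformly. The second claim follows from \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mf} (ii) and (iii)]
Regard $b=a^2$ as a function of $\sigma=\log(1/r)$. By \eqref{eq:ode} and $\lambda^2=b+3+o(1)$,
\[
\frac{\dd b}{\dd\sigma}\sim\frac{b^{5/2}e^{-(b+3)/2}}{2\sqrt{2\pi}},\qquad\text{so}\qquad
\frac{\dd}{\dd\sigma}\Bigl(b^{-5/2}e^{(b+3)/2}\Bigr)\to\frac1{4\sqrt{2\pi}}.
\]
Integrating and taking logarithms, we obtain
\[
b+3=2\log\sigma+5\log b-\log(32\pi)+o(1).
\]
Hence $b\sim2\log\sigma$, and $5\log b=5\log\log\sigma+\log32+o(1)$. This proves (ii).

By \eqref{eq:nuu} and Proposition \ref{prop:three}, $\alpha\,\pr(X_{T-r}\le z\sqrt r/a)\to1-e^{-z}$. The limit is continuous in $z$ and $a^2\sim2\log\log(1/r)$, so the first claim of (iii) follows.

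For the second claim, given a small $x>0$, choose $r$ with $x=a(r)\sqrt r$. Then $r\to0$ as $x\downarrow0$, and $\log\log(1/r)\sim\log\log(1/x)$. By \eqref{eq:lower} and $g\ge0$,
\[
x+g(rs)\ge\tfrac12a\sqrt{r(1+s)}\qquad\text{for }s\in[0,M].
\]
Apply \eqref{eq:rep} to $u(0,-x)$ with $r'=Mr$. By \eqref{eq:gauss}, dropping the constraint has a negligible cost. Moving the starting point from $-x$ to $0$ costs $O(a/\sqrt M)=O(a^{-9})$. Using Lemmas \ref{lem:identities} and \ref{lem:slow}, we conclude that
\[
\alpha\,\pr(X_T\le x)=u(0,-x)=U(Mr)+O(a^{-9})=1+(1+o(1))\,a^{-2}.
\]
Subtracting $\alpha\,\pr(X_T=0)=1$ completes the proof.
\end{proof}

\appendix
\section{Auxiliary Results}\label{sec:aux}

\begin{proposition}[{\cite[Theorem 1.3]{TW}}]\label{prop:TW}
Let $A$ be positive definite and let $R$ be completely-$\cS$. For every $x\in[0,\infty)^N$ there is a solution of \eqref{eq:ps}, in the sense of Definition \ref{def:sol}, with $\tau=\infty$. The joint law of $(X,L)$ is unique and depends continuously on $x$.
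\end{proposition}

\begin{proposition}[{\cite{BEK}; see also \cite[Theorem 5.1]{W98}}]\label{prop:osc}
For every completely-$\cS$ matrix $R$ there is $\kappa>0$ with the following property. Let $y=f+Rl\ge0$ be continuous paths on $[s,t]$, where each $l^i$ is nondecreasing and increases only when $y^i=0$. Then
\[
\Osc(y,[s,t])+\Osc(l,[s,t])\le\kappa\Osc(f,[s,t]).
\]
\end{proposition}

\begin{lemma}\label{lem:algebra}
For every obstruction $J$ there is $v\in(0,\infty)^J$ with $v^\top R[J]\le0$. If $Q\ge0$, then $R[I]$ is an $\cS$-matrix if and only if $\rho(Q[I])<1$.
\end{lemma}

\begin{proof}
By Ville's theorem of the alternative, a matrix $B$ fails to be an $\cS$-matrix if and only if $v^\top B\le0$ for some nonzero $v\ge0$. Take such a $v$ for $R[J]$, and let $K$ be its support. Then $(v^K)^\top R[K]\le0$, so $K=J$ by minimality.

Now let $Q\ge0$. If $\rho(Q[I])<1$, the vector $u=\sum_{n\ge0}Q[I]^n(1,\dots,1)^\top$ is nonnegative and satisfies $R[I]u>0$. If $\rho(Q[I])\ge1$, a nonnegative left Perron vector $v$ of $Q[I]$ satisfies $v^\top R[I]\le0$.
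\end{proof}

\end{document}
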